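\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Characterizing the Cayley plane among Einstein manifolds]{A Characterization of the Sphere and the Cayley Plane among Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Einstein $n$-manifold, $n\geq5$, with $\sec\leq1$ and $\Ric\geq\max\{\frac{3(n-1)}5,\frac{5n-8}8\}$ has constant curvature or is the Cayley plane. This settles the Einstein case of the $\frac35$-pinching conjecture of Gu and Xu in dimensions $n\leq16$. In higher dimensions it proves that case with $\frac58$ in place of $\frac35$. The proof rests on a directional Bochner formula written in terms of the curvature operator of the second kind.
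\end{abstract}

\maketitle

\section{Introduction}

This paper studies how close the Einstein constant of a closed manifold can be to its maximal sectional curvature before the metric must be round. Write $R_0=\frac{\scal}{n(n-1)}$ for the average sectional curvature and $K_{\max}$ for the largest one. The Cayley plane has $R_0=\frac35K_{\max}$, and Gu and Xu \cite[Conjecture A]{GX} conjectured that a closed manifold of dimension $n\geq4$ with
\begin{equation}\label{eq:GX}
R_0>\tfrac35K_{\max}
\end{equation}
is diffeomorphic to a spherical space form. Some control of the Ricci tensor is needed, since $S^{n-1}\times S^1$ satisfies \eqref{eq:GX} for $n\geq6$; see \cite{LMP} for a recent discussion of the conjecture. We consider Einstein metrics, for which pinching of this type was studied by Xu and Gu in \cite{XG14}.

Our main result is the following rigidity theorem.

\begin{maintheorem}\label{thm:main}
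Let $(M,g)$ be a closed connected Einstein manifold of dimension $n\geq5$ with $\sec\leq1$ and $\Ric=\lambda g$. If
\[
\lambda\ \geq\ \max\Big\{\frac{3(n-1)}5,\ \frac{5n-8}8\Big\},
\]
then $g$ has constant sectional curvature, or $(M,g)$ is isometric to the Cayley plane with $\frac14\leq\sec\leq1$.
\end{maintheorem}

The maximum equals $\frac35(n-1)$ exactly when $n\leq16$, and it is always less than $\frac58(n-1)$. Hence:

\begin{corollary*}
A closed connected Einstein manifold of dimension $5\leq n\leq16$ with $R_0>\frac35K_{\max}$ is isometric to a spherical space form. For $n\geq17$ the same holds if $R_0>\frac58K_{\max}$.
\end{corollary*}

The constant is optimal for $n=16$. For $n\geq17$ we do not reach $\frac35$, and the Einstein case of the conjecture remains open there.

For general metrics, Xu and Gu \cite{XG12} proved a differentiable sphere theorem under the condition $\Ric>(n-\frac{11}5)K_{\max}$, following a topological sphere theorem of Shen \cite{Shen}, in which the constant $\frac{5n-8}8$ also occurs. For Einstein metrics, the best earlier result in general dimension that we know of is due to Cui and Sun \cite[Corollary 3.4]{CS}. They obtain constant curvature from
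\[
R_0>\Big(1-\frac3{2(n-1)}\Big)K_{\max}.
\]
This covers \eqref{eq:GX} for $n=4$ and in no higher dimension, and the constant tends to $1$. Their proof verifies positive isotropic curvature and applies Brendle's theorem \cite{Brendle}. The hypothesis of Theorem \ref{thm:main} does not imply this curvature condition algebraically, see Section \ref{sec:examples}.

\vspace{2mm}

Our approach comes from the work of El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink \cite{ELNPSW} on K\"ahler--Einstein manifolds. They express the Bochner curvature term through the action of curvature on symmetric tensors. After a shift of this operator, the whole term, cubic trace included, becomes a weighted sum of eigenvalues. As in \cite{NPW}, it is then enough to know the total weight and to show that the weight cannot concentrate. Li and Petersen \cite{LP1,LP2} have proved related Tachibana-type theorems under partial positivity of curvature operators. We adapt the idea to a sectional curvature bound by using weights that depend on a tangent direction.

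Let $W$ be the Weyl tensor, let $W_v=W(\cdot,v,\cdot,v)$ be its Jacobi operator, and define a symmetric $2$-tensor $\rho$ by
\[
\rho(e,e)=\tfrac14|W(e,\cdot,\cdot,\cdot)|^2 .
\]
On trace-free symmetric tensors, $(Ah)_{ik}=W_{ijkl}h_{jl}$ is the negative of the curvature operator of the second kind of $W$.

\begin{maintheorem}\label{thm:bochner}
Let $(M^n,g)$ be Einstein with $\Ric=\lambda g$, and let $\{h_\alpha\}$ be an orthonormal basis of $S^2_0(T_xM)$ with $Ah_\alpha=a_\alpha h_\alpha$. For every $e\in T_xM$,
\[
\frac12(\Delta\rho)(e,e)=\frac14\sum_i|(\nabla_iW)(e,\cdot,\cdot,\cdot)|^2+\mathcal Q(e),
\]
where
\[
\mathcal Q(e)=\sum_\alpha\Big(\frac{2\lambda}3-\frac{10}9a_\alpha\Big)a_\alpha^2\,|h_\alpha e|^2-\frac{n(n+2)(n+4)}9\int g(W_v^3e,e)\,dv
\]
and $dv$ is the uniform probability measure on the unit sphere of $T_xM$.
\end{maintheorem}

We apply this formula to an eigenvector for the largest eigenvalue of $\rho$. The upper curvature bound controls both the eigenvalues $a_\alpha$ and the integral. The main step, Proposition \ref{prop:gap}, limits the weight that can lie near the top of the spectrum of $A$.

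\section{Preliminaries}

\subsection{Conventions}
Let $V=T_xM$. Components refer to an orthonormal basis $e_1,\dots,e_n$, and repeated Latin indices are summed unless a summation sign is displayed. All norms are full tensor norms. Symmetric $2$-tensors are identified with self-adjoint endomorphisms, and $\Delta=\tr\nabla^2$. The unit sphere has curvature tensor $I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. We write $\sec_W\leq1$ if $W(u,v,u,v)\leq1$ for all orthonormal $u,v$.

\subsection{Einstein Manifolds}
If $\Ric=\lambda g$, then $R=\frac\lambda{n-1}I+W$ and
\[
\Delta R+Q(R)=2\lambda R,\qquad
Q(R)_{ijkl}=R_{ijrs}R_{klrs}+2R_{irks}R_{jrls}-2R_{irls}R_{jrks}.
\]
This is the Einstein case of Hamilton's evolution equation, see \cite{Brendle}. One has $Q(I)=2(n-1)I$. Since $W$ is trace-free, the mixed terms in $Q(I+W)$ add up to $4(W_{ijkl}+W_{iklj}+W_{iljk})=0$. Therefore
\begin{equation}\label{eq:lapW}
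\Delta W=2\lambda W-Q(W).
\end{equation}

\subsection{Curvature Operators}
For an endomorphism $F$ of $V\otimes V$, written $(Fu)_{ij}=F_{ij,kl}u_{kl}$, and a vector $e=e^ie_i$, set
\[
F^\flat(e)=e^ie^kF_{ij,kj}.
\]
The self-adjoint operator $\mathcal W_{ik,jl}=W_{ijkl}$ preserves symmetric and skew-symmetric tensors. It splits accordingly as $\mathcal W=A+B$ with $AB=BA=0$. By the Bianchi identity,
\begin{equation}\label{eq:AB}
A_{ik,jl}=\tfrac12(W_{ijkl}+W_{ilkj}),\qquad B_{ik,jl}=\tfrac12W_{ikjl}.
\end{equation}
Note that $Ag=0$, $A^\flat=0$ and $W_v=A(v\otimes v)$. Moreover, $(\mathcal W^2)^\flat(e)=4\rho(e,e)$ and $(B^2)^\flat(e)=\rho(e,e)$, so
\begin{equation}\label{eq:A2}
(A^2)^\flat(e)=3\rho(e,e).
\end{equation}

The next bound is due to Fujitani, see \cite[12.71]{Besse}.

\begin{lemma}\label{lem:fujitani}
If $\sec_W\leq1$, then $a_\alpha\leq n-2$ for all $\alpha$.
\end{lemma}

\begin{proof}
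Choose a basis in which $h\in S^2_0(V)$ is diagonal with entries $t_i$. Since $h$ and $W$ are trace-free,
\[
0\leq\sum_{i\neq j}(1-W_{ijij})(t_i+t_j)^2=2(n-2)|h|^2-2g(Ah,h).\qedhere
\]
\end{proof}

\subsection{The Weights}
For a unit vector $e$, the sum of $|he|^2$ over an orthonormal basis of $S^2(V)$ is $\frac{n+1}2$. Removing the contribution of $g/\sqrt n$ gives the total weight
\[
m:=\sum_\alpha|h_\alpha e|^2=\frac{(n-1)(n+2)}{2n}.
\]

\begin{definition}
For a unit vector $e$ and real numbers $f=(f_\alpha)$, set
\[
\av f_e=\frac1m\sum_\alpha f_\alpha|h_\alpha e|^2 .
\]
\end{definition}

Thus $(A^k)^\flat(e)=m\av{a^k}_e$ for $k\geq1$. In particular,
\begin{equation}\label{eq:moments}
\av1_e=1,\qquad \av a_e=0,\qquad m\av{a^2}_e=3\rho(e,e),\qquad \sum_\alpha f_\alpha=m\sum_i\av f_{e_i}.
\end{equation}

\section{A Directional Bochner Formula}

We first compute the curvature term using both $A$ and $B$. The trace of the following identity is the known formula for $\Delta|W|^2$, compare \cite{DF} and \cite[Section 2]{LP2}.

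\begin{proposition}\label{prop:AB}
On an Einstein manifold with $\Ric=\lambda g$,
\[
\frac12(\Delta\rho)(e,e)=\frac14\sum_i|(\nabla_iW)(e,\cdot,\cdot,\cdot)|^2+2\lambda\rho(e,e)-(A^3)^\flat(e)-3(B^3)^\flat(e).
\]
\end{proposition}

\begin{proof}
We may assume $e=e_1$. Skew-symmetry in $k,l$ and \eqref{eq:AB} give
\begin{align*}
Q(W)_{1jkl}W_{1jkl}&=W_{1jrs}W_{rskl}W_{kl1j}+4W_{1rks}W_{rjsl}W_{j1lk}\\
&=8(B^3)^\flat(e)+4(\mathcal W^3)^\flat(e)=4(A^3)^\flat(e)+12(B^3)^\flat(e).
\end{align*}
Now apply the product rule to $\rho$ and use \eqref{eq:lapW}.
\end{proof}

The moments of the Jacobi operator allow us to eliminate $B$. Their traces are classical invariants, see for instance \cite{GV}.

\begin{proposition}\label{prop:jacobi}
We have $\int W_v\,dv=0$ and
\[
\int|W_ve|^2\,dv=\frac{2(A^2)^\flat(e)}{n(n+2)},\qquad
\int g(W_v^3e,e)\,dv=\frac{27(B^3)^\flat(e)-(A^3)^\flat(e)}{n(n+2)(n+4)}.
\]
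\end{proposition}

\begin{proof}
The integral of $v^{i_1}\cdots v^{i_{2k}}$ is the sum, over all pairings of the indices, of the corresponding products of Kronecker symbols, divided by $n(n+2)\cdots(n+2k-2)$. Insert $(W_v)_{ik}=A_{ik,rs}v^rv^s$. A pairing that joins the two copies of $v$ in one factor contributes zero, because $Ag=0$. This proves the first two identities.

In the cubic integral eight pairings remain, and they contribute equally. Hence
\[
n(n+2)(n+4)\int g(W_v^3e,e)\,dv=8e^ie^jA_{ik,rs}A_{kl,st}A_{lj,tr}=(Z^3)^\flat(e),
\]
where $Z_{ir,ks}=2A_{ik,rs}=W_{irks}+W_{iskr}$. Here $W_{irks}=2B_{ir,ks}$ and
\[
W_{iskr}=-\mathcal W_{ir,sk}=-A_{ir,ks}+B_{ir,ks}.
\]
So $Z=3B-A$ and $Z^3=27B^3-A^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
In Proposition \ref{prop:AB}, write $A^3+3B^3=\frac{10}9A^3+\frac19(27B^3-A^3)$. Then apply \eqref{eq:A2} and Proposition \ref{prop:jacobi}.
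\end{proof}

\section{Proof of the Main Theorem}

Apart from the final proof, this section is algebraic. We fix a nonzero algebraic Weyl tensor $W$ in dimension $n\geq5$ with $\sec_W\leq1$. We begin with the integral in $\mathcal Q$.

\begin{lemma}\label{lem:J}
For every unit vector $e$,
\[
n(n+2)(n+4)\int g(W_v^3e,e)\,dv\ \leq\ 2(n+4)\,m\av{a^2}_e\Big(1-\frac{\av{a^2}_e}n\Big).
\]
If equality holds, then $(\Pi_v-W_v)\big(W_v+\frac1n\av{a^2}_e\big)e=0$ for all unit $v$, where $\Pi_v$ is the orthogonal projection onto $v^\perp$.
\end{lemma}

\begin{proof}
Put $c=\frac1n\av{a^2}_e$ and $b=\int|W_ve|^2dv$. By Proposition \ref{prop:jacobi},
\[
b=\frac{2m\av{a^2}_e}{n(n+2)}=\frac{n-1}n\,c.
\]
The operator $\Pi_v-W_v$ is nonnegative and $\Pi_vW_v=W_v$. Therefore
\begin{align*}
0&\leq\int g\big((\Pi_v-W_v)(W_v+c)e,(W_v+c)e\big)\,dv\\
&=(1-2c)b+\frac{n-1}nc^2-\int g(W_v^3e,e)\,dv=(1-c)b-\int g(W_v^3e,e)\,dv.
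\end{align*}
Both claims follow.
\end{proof}

The next lemma takes the place of the highest weight estimate in \cite{ELNPSW}. It does not use the curvature bound.

\begin{lemma}\label{lem:bessel}
Let $f_\alpha\geq0$, and let $d_\alpha$ be real numbers, not all zero. If $e$ is a unit vector with $\av{a^2}_e>0$, then
\[
\frac32\,\frac{\av{fa}_e^2}{\av{a^2}_e}+\frac{n+2}{2n}\av f_e^2+\frac{2m\av{fd}_e^2}{\sum_\alpha d_\alpha^2}\ \leq\ \av{f^2}_e+m\av f_e\max_{|v|=1}\av f_v .
\]
\end{lemma}

\begin{proof}
Consider the $3$-tensors $W^e=W(e,\cdot,\cdot,\cdot)$, $I^e=I(e,\cdot,\cdot,\cdot)$ and
\[
U_{jkl}=\sum_\alpha f_\alpha\big((h_\alpha e)_k(h_\alpha)_{jl}-(h_\alpha e)_l(h_\alpha)_{jk}\big).
\]
The tensors $W^e$ and $I^e$ are orthogonal, since $W$ is trace-free. Furthermore,
\begin{align*}
|W^e|^2&=\tfrac43m\av{a^2}_e,& g(U,W^e)&=2m\av{fa}_e,\\
|I^e|^2&=2(n-1),& g(U,I^e)&=-2m\av f_e .
\end{align*}
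Bessel's inequality gives
\begin{equation}\label{eq:Ulower}
\frac{|U|^2}{2m}\geq\frac32\,\frac{\av{fa}_e^2}{\av{a^2}_e}+\frac{n+2}{2n}\av f_e^2 .
\end{equation}
On the other hand, the $h_\alpha$ are orthonormal, so
\begin{align*}
|U|^2&=2m\av{f^2}_e-2\sum_{\alpha,\beta}f_\alpha f_\beta\,g(h_\alpha h_\beta e,h_\beta h_\alpha e)\\
&=2m\av{f^2}_e+2\sum_{\alpha,\beta}f_\alpha f_\beta|h_\alpha h_\beta e|^2-\sum_{\alpha,\beta}f_\alpha f_\beta|(h_\alpha h_\beta+h_\beta h_\alpha)e|^2 .
\end{align*}
Summing over $\alpha$ first, we find
\[
\sum_{\alpha,\beta}f_\alpha f_\beta|h_\alpha h_\beta e|^2\leq m^2\av f_e\max_{|v|=1}\av f_v .
\]
In the last sum for $|U|^2$ we keep only the terms with $\alpha=\beta$. Since $|h_\alpha^2e|\geq g(h_\alpha^2e,e)=|h_\alpha e|^2$, that sum is at least
\[
4\sum_\alpha f_\alpha^2|h_\alpha e|^4\geq\frac{4m^2\av{fd}_e^2}{\sum_\alpha d_\alpha^2},
\]
by Cauchy--Schwarz. Combining these bounds with \eqref{eq:Ulower} proves the lemma.
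\end{proof}

From now on, $e$ is a unit eigenvector for the largest eigenvalue of $\rho$. We shift the spectrum of $A$ by setting
\[
q=n-2,\qquad \sigma=\frac{\av{a^2}_e}q>0,\qquad p=q+\sigma,\qquad d_\alpha=a_\alpha+\sigma .
\]
By Lemma \ref{lem:fujitani}, \eqref{eq:moments} and the choice of $e$, we have for all unit $v$
\begin{equation}\label{eq:d}
d_\alpha\leq p,\qquad \av d_v=\sigma,\qquad \av{d^2}_v\leq\av{d^2}_e=\sigma p,\qquad \sum_\alpha d_\alpha^2\leq nm\sigma p .
\end{equation}
The last inequality is an equality only if $\rho$ is a multiple of $g$.

To treat the cubic term as a weighted sum of the shifted eigenvalues, we use the average
\[
\E[f]=\frac{\av{d^2f}_e}{\sigma p},\qquad\text{and put}\qquad \eta=\frac pq\big(p-\E[d]\big)\geq0 .
\]
Expanding $(d-\sigma)^3$ gives $\av{a^3}_e=\sigma(p\,\E[d]-3\sigma p+2\sigma^2)$, that is,
\begin{equation}\label{eq:third}
\av{a^3}_e=q\sigma\,(q-\sigma-\eta).
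\end{equation}
Thus $\eta$ measures how far the weight is from being concentrated at the upper bound $p$. For $\sigma\geq1$ it will suffice that $\eta\geq0$. For $\sigma<1$ we need the following gap.

\begin{proposition}\label{prop:gap}
If $\sigma<1$, then
\[
\eta\ \geq\ (1-\sigma)\,\frac{n+4}{3n+4}\cdot\frac{2p^2}{2p+m\sigma}.
\]
\end{proposition}

\begin{proof}
Set
\[
\theta=\frac{m\sigma}p,\qquad \ell(z)=\frac{(3n+4)z-2(n-1)\sigma}n,\qquad y=\frac{2p(1+\theta)}{\ell(p)},
\]
noting that $\ell(p)>0$. Define $z_0<p$ by $\ell(z_0)=\frac\theta{2+\theta}\ell(p)$. Let $\chi_\alpha=1$ if $d_\alpha\geq z_0$, and $\chi_\alpha=0$ otherwise. Write $u=\E[\chi d]$ and $w=\E[\chi]$.

We apply Lemma \ref{lem:bessel} with $f=\chi d^2$. Using \eqref{eq:d} and dividing by $\sigma p^2$, we obtain
\begin{equation}\label{eq:Phi}
\Phi(u,w):=\frac3{2q}(u-\sigma w)^2+\frac{(n+2)\sigma}{2n}w^2+\frac2{np}u^2\ \leq\ \E\Big[\chi\Big(\frac{d^2}p+m\sigma\Big)\Big].
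\end{equation}
The quadratic form $\Phi$ is nonnegative and $\Phi(p,1)=\frac12\ell(p)$. Expanding $\Phi(u-yp,w-y)\geq0$ gives
\[
\Phi(u,w)\geq y\,\E[\chi\,\ell(d)]-\tfrac12y^2\ell(p).
\]
Consider the concave function $\psi(z)=y\ell(z)-\frac{z^2}p-m\sigma$. It satisfies $\psi(p)=p(1+\theta)=\frac12y\ell(p)$, so \eqref{eq:Phi} implies
\begin{equation}\label{eq:psi}
\E[\chi\,\psi(d)]\leq y\,\psi(p).
\end{equation}

We claim that $\psi(z_0)\geq0$. Solving for $z_0$ gives
\[
z_0=\frac{p\theta(1+\varepsilon)}{2+\theta},\qquad \varepsilon=\frac{8n}{(3n+4)(n+2)}\leq\frac13,
\]
where the bound on $\varepsilon$ is equivalent to $(3n-2)(n-4)\geq0$. Since $(1+\varepsilon)^2<2$,
\[
\psi(z_0)=\frac{2p\theta(1+\theta)}{2+\theta}-p\theta-\frac{z_0^2}p=\frac{p\theta^2}{(2+\theta)^2}\big(2+\theta-(1+\varepsilon)^2\big)\geq0 .
\]

It follows that
\[
\chi_\alpha\psi(d_\alpha)\geq\psi(p)\,\frac{d_\alpha-z_0}{p-z_0}\qquad\text{for all }\alpha.
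\]
Indeed, this is concavity if $z_0\leq d_\alpha\leq p$, and otherwise the left side is zero and the right side is negative. Together with \eqref{eq:psi} we get $\E[d]-z_0\leq y(p-z_0)$, or
\[
p-\E[d]\geq(1-y)(p-z_0).
\]
Finally,
\[
1-y=\frac{(n+4)\,q\,(1-\sigma)}{n\,\ell(p)},\qquad p-z_0=\frac{n\,\ell(p)}{3n+4}\cdot\frac2{2+\theta}.
\]
Multiplying their product by $\frac pq$ proves the proposition.
\end{proof}

It remains to compare constants. Set
\[
c_n=\min\Big\{\frac32,\ \frac{n+8}n\Big\}.
\]

\begin{lemma}\label{lem:constants}
If $\sigma<1$, then $5\eta>(n-1)c_n(1-\sigma)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:gap}, it is enough to show for $0\leq\sigma\leq1$ that
\begin{equation}\label{eq:constants}
\frac{5(n+4)}{3n+4}\cdot\frac{2p^2}{2p+m\sigma}>(n-1)c_n .
\end{equation}
For $n=5$ we have $m=\frac{14}5$ and $p=3+\sigma$. Then \eqref{eq:constants} reads $21-\frac65\sigma+15\sigma^2>0$, which is true.

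Let $n\geq6$. The derivative of $\frac{2p+m\sigma}{2p^2}$ with respect to $\sigma$ has the sign of
\[
m(q-\sigma)-2p\ \geq\ m(n-3)-2(n-1)=\frac{(n-1)(n+1)(n-6)}{2n}\geq0 .
\]
So the left side of \eqref{eq:constants} is smallest at $\sigma=1$, and we need
\[
\frac{20n(n+4)}{(5n+2)(3n+4)}>c_n .
\]
For $6\leq n\leq16$ this reads $5n^2-82n+24<0$. The polynomial is convex, with values $-288$ at $n=6$ and $-8$ at $n=16$. For $n\geq16$ the inequality reads $5n^3-66n^2-216n-64>0$. This polynomial equals $64$ at $n=16$, and its quotient by $n^3$ is increasing.
\end{proof}

We can now determine the sign of the curvature term.

\begin{proposition}\label{prop:sign}
If $3\lambda\geq(n-1)(6-c_n)$, then $\mathcal Q(e)\geq0$. If $\mathcal Q(e)=0$, then
\[
n\geq16,\qquad \frac\lambda{n-1}=\frac{5n-8}{3n},\qquad \sigma=1,
\]
equality holds in Lemma \ref{lem:J}, and $\rho$ is a multiple of $g$.
\end{proposition}

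\begin{proof}
By Lemma \ref{lem:J} and \eqref{eq:third},
\begin{align*}
\frac{9\,\mathcal Q(e)}{2mq\sigma}&\geq3\lambda-5(q-\sigma-\eta)-(n+4)\Big(1-\frac{q\sigma}n\Big)\\
&=\big[3\lambda-(n-1)(6-c_n)\big]+(n-1)\sigma\Big[\frac{n+8}n-c_n\Big]\\
&\qquad+\big[5\eta-(n-1)c_n(1-\sigma)\big].
\end{align*}
The first two brackets are nonnegative. The third is positive for $\sigma<1$ by Lemma \ref{lem:constants}. For $\sigma\geq1$ it is nonnegative, and it vanishes only if $\sigma=1$ and $\eta=0$. This proves everything except the statement on $\rho$.

Suppose that $\sigma=1$ and $\eta=0$. Then $p=n-1$, and $d_\alpha\in\{0,p\}$ whenever $h_\alpha e\neq0$. Apply Lemma \ref{lem:bessel} with $f=d^2$. We have
\[
\max_{|v|=1}\av f_v=\av f_e=p,\qquad \av{fa}_e=pq,\qquad \av{fd}_e=p^2,\qquad \av{f^2}_e=p^3.
\]
After division by $p^2$, the lemma gives
\[
\frac{2mp^2}{\sum_\alpha d_\alpha^2}\leq p+m-\frac{3q}2-\frac{n+2}{2n}=\frac{2p}n .
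\]
Hence $\sum_\alpha d_\alpha^2\geq nmp$, so the last inequality in \eqref{eq:d} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\kappa=1-\frac\lambda{n-1}\geq0$. If $\kappa=0$, then $\sec\equiv1$. Otherwise we replace $g$ by $\kappa g$. Then $\sec_W\leq1$, and the new Einstein constant, again denoted by $\lambda$, satisfies
\[
\frac\lambda{n-1}\geq\max\Big\{\frac32,\frac{5n-8}{3n}\Big\}=\frac{6-c_n}3 .
\]

Let $\varphi(x)$ be the largest eigenvalue of $\rho$ at $x$, and let $e$ be a corresponding unit eigenvector. Extend $e$ by parallel transport along radial geodesics. The smooth function $\rho(e,e)$ touches $\varphi$ from below at $x$, and its Laplacian at $x$ is $(\Delta\rho)(e,e)$. This is nonnegative by Theorem \ref{thm:bochner} and Proposition \ref{prop:sign}; note that $\mathcal Q=0$ at zeros of $W$. So the continuous function $\varphi$ is subharmonic in the barrier sense. As $M$ is closed and connected, $\varphi$ is constant by the strong maximum principle \cite[Section 7.1]{Petersen}.

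If $\varphi=0$, then $W=0$ and $g$ has constant curvature. Suppose that $\varphi>0$. Then $\rho(e,e)$ has a local maximum at $x$, so
\[
\mathcal Q(e)=0\qquad\text{and}\qquad(\nabla_iW)(e,\cdot,\cdot,\cdot)=0\quad\text{for all }i.
\]
By Proposition \ref{prop:sign}, $\rho$ is a multiple of $g$. Hence these equations hold for every unit vector $e$ at every point, and $g$ is locally symmetric.

Moreover, $n\geq16$, and equality holds in Lemma \ref{lem:J} for all unit $e$, with $\av{a^2}_e=n-2$. The eigenvalues of $W_v$ on $v^\perp$ therefore lie in $\{1,-\frac{n-2}n\}$. Since $\tr W_v=0$, their multiplicities are $\frac n2-1$ and $\frac n2$. Adding $\frac\lambda{n-1}=\frac{5n-8}{3n}$, we see that the Jacobi operator of $R$ has the eigenvalues $\frac{8(n-1)}{3n}$ and $\frac{2(n-1)}{3n}$ with these multiplicities.

The universal cover is thus a symmetric space of positive, nonconstant curvature. It is a complex or quaternionic projective space or the Cayley plane, where the largest Jacobi eigenvalue has multiplicity $1$, $3$ or $7$, respectively. As $\frac n2-1\geq7$, it is the Cayley plane. Its isometry group $F_4$ is connected and its Euler characteristic is $3$, so every isometry has a fixed point. Hence $M$ is itself the Cayley plane. In the original scale $\lambda=9$, that is, $\frac14\leq\sec\leq1$.
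\end{proof}

\section{Examples}\label{sec:examples}

We test the estimates on the natural models. Eigenvalues of $A$ and $W_v$ refer to the scale in which $\max\sec_W=1$.

\subsection{Projective planes}
The planes $\mathbb{CP}^2$, $\mathbb{HP}^2$ and $\mathbb{OP}^2$ have dimensions $n=4,8,16$. When $\frac14\leq\sec\leq1$, their Einstein constant is $(\frac n2-1)+\frac n8=\frac{5n-8}8$. In particular, the Cayley plane satisfies the hypothesis of Theorem \ref{thm:main} with equality.

The operator $A$ has the eigenvalue $n-2$ on the span of $\frac n2+1$ anticommuting symmetric involutions, and the eigenvalue $-1$ on the orthogonal complement. The eigenvalues of $W_v$ on $v^\perp$ are $1$ and $-\frac{n-2}n$. Thus $\sigma=1$ and $\eta=0$, and equality holds in Lemmas \ref{lem:fujitani} and \ref{lem:J} and, for $f=d^2$, in Lemma \ref{lem:bessel}.

\subsection{Products of spheres}
On the Einstein product $S^{n/2}\times S^{n/2}$ we have $R_0=\frac{n-2}{2(n-1)}K_{\max}$. So no constant below $\frac12$ can work in all dimensions. The eigenvalues of $A$ are $n-2$, $\frac{n-2}n$ and $-1$, with multiplicities $1$, $\frac{n^2}4$ and $\frac{(n-2)(n+4)}4$, and $\sigma=\frac3{n+2}$. Thus Lemma \ref{lem:fujitani} can be sharp while $\sigma$ is small. This is why Proposition \ref{prop:gap} estimates weights rather than eigenvalues.

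\subsection{Negative isotropic curvature}
Let $n\geq8$ be even, and let $T$ be the curvature tensor of a product of $\frac n2$ unit $2$-spheres. For $c\geq0$, the algebraic curvature tensor $I-cT$ has $\sec\leq1$ and is Einstein with $\lambda=n-1-c$. On a frame in which $e_1,e_3$ and $e_2,e_4$ span two of the factors, its isotropic curvature is $4-2c$. Theorem \ref{thm:main} allows $c=\min\{\frac{2(n-1)}5,\frac{3n}8\}>2$, so its hypothesis permits negative sectional and isotropic curvatures.

\begin{remark}
The spectral data of the projective planes turn our inequalities into equalities formally for every $n$. By the Hurwitz--Radon theorem, however, $\frac n2+1$ anticommuting symmetric involutions of $\mathbb R^n$ do not exist for $n>16$. The estimates above do not detect this obstruction, and so they stop at $\frac{5n-8}8$.
\end{remark}

A positive answer to the following question would prove the Einstein case of the conjecture in the remaining dimensions.

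\begin{question}
Let $n\geq17$ and $\lambda=\frac32(n-1)$. If $\sec_W\leq1$, is $\mathcal Q(e)\geq0$ for every eigenvector $e$ for the largest eigenvalue of $\rho$?
\end{question}

\end{document}
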